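\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{rem}[lem]{Remarks}

\newcommand{\fwex}{\mathsf{fwex}}
\newcommand{\wex}{\mathsf{wex}}
\newcommand{\cro}{\mathsf{cro}}
\newcommand{\nest}{\mathsf{nest}}
\newcommand{\nega}{\mathsf{neg}}
\newcommand{\bal}{\mathsf{bal}}
\newcommand{\cs}{\mathsf{cs}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sn}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ii}{\mathrm{i}}

\title[Signed countings and Springer numbers of type D]{Signed countings with crossings and nestings\\ and the Springer numbers of type D}
\author{Claude}
\date{Autonomous unpublished manuscript}

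\begin{document}

\begin{abstract}
Eu, Fu, Hsu and Liao counted permutations and derangements of types B and D by crossings and negative entries, with a sign given by half the number of flag weak excedances, and obtained the polynomials $R_n(t,q)$ and $Q_n(t,q)$ of Josuat-Verg\`es. We extend their identities by adding nestings and replacing the sign by an indeterminate. We also evaluate the signed sums when crossings and nestings are recorded separately at every position. All coefficients are then $0$ or $\pm1$, and the surviving terms are indexed by snakes.

The same method answers the two questions raised in their paper. We give a signed counting of even-signed permutations that equals the Springer number of type D for every $n$, together with a three-parameter refinement. We also show that the exponent of $q$ in $Q_n(t,q)$ and $R_n(t,q)$ is given by the Coxeter length of a snake whose entries in even positions have been negated.
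\end{abstract}

\maketitle

\section{Introduction}
The Euler numbers $E_n$ and the Springer numbers $S_n$ have the generating functions
\[
\sum_{n\ge0}E_n\frac{z^n}{n!}=\tan z+\sec z,\qquad
\sum_{n\ge0}S_n\frac{z^n}{n!}=\frac1{\cos z-\sin z}.
\]
They are the sizes of the largest descent classes in the symmetric group $\mathfrak S_n$ and in the hyperoctahedral group $B_n$. For the group $D_n$, the corresponding numbers $1,1,5,23,151,1141,\dots$ are the \emph{Springer numbers of type D}. They satisfy
\begin{equation}\label{eq:SD}
S_n^D=2^nE_n-S_n\qquad(n\ge1);
\end{equation}
see \cite{Arnold,Springer} and \cite[Proposition 4.1]{Hoffman}.

Classical identities of Euler and Roselle produce $E_n$ by counting permutations or derangements with a sign that depends on the number of excedances. Eu, Fu, Hsu and Liao \cite{EFHL} found analogs for $B_n$ and $D_n$. Their identities produce $S_n$ but not $S_n^D$. In this paper we refine these identities and supply the missing one.

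\subsection{Backgrounds}
Write $[n]=\{1,\dots,n\}$ and $[\pm n]=\{\pm1,\dots,\pm n\}$. Let $\chi(P)$ be $1$ if $P$ holds and $0$ otherwise. The group $B_n$ consists of the permutations $\sigma\colon i\mapsto\sigma_i$ of $[\pm n]$ with $\sigma_{-i}=-\sigma_i$, written $(\sigma_1,\dots,\sigma_n)$. Put
\[
\nega(\sigma)=\#\{i\in[n]:\sigma_i<0\},\quad
\wex(\sigma)=\#\{i\in[n]:\sigma_i\ge i\},\quad
\fwex=2\,\wex+\nega .
\]
The subgroup $D_n$ consists of the elements for which $\nega$ is even. A \emph{fixed point} is an $i\in[n]$ with $\sigma_i=i$. The elements of $B_n$ and $D_n$ without fixed points form the sets $B_n^*$ and $D_n^*$.

A pair $(i,j)\in[n]^2$ is a \emph{crossing} \cite{CJW} if it satisfies one of (C1)--(C3), and a \emph{nesting} (cf.\ \cite{Hamdi}) if it satisfies one of (N1)--(N3):
\[
\begin{array}{ll@{\qquad\qquad}ll}
\text{(C1)}& i<j\le\sigma_i<\sigma_j, &\text{(N1)}& i<j\le\sigma_j<\sigma_i,\\
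\text{(C2)}& -i<j\le-\sigma_i<\sigma_j, &\text{(N2)}& -i<j\le\sigma_j<-\sigma_i,\\
\text{(C3)}& i>j>\sigma_i>\sigma_j, &\text{(N3)}& j>i>\sigma_i>\sigma_j.
\end{array}
\]
Their numbers are denoted by $\cro_B(\sigma)$ and $\nest_B(\sigma)$.

Let $[h]_{p,q}=\sum_{c=0}^{h-1}q^cp^{h-1-c}$. Define linear operators on polynomials in $t$ by
\[
\partial\, t^h=[h]_{p,q}\,t^{h-1},\qquad U t^h=t^{h+1},\qquad K t^h=p^ht^h .
\]
They satisfy $\partial U=qU\partial+K$. Set
\[
Q_n(t,p,q)=(\partial+U\partial U)^n1,\qquad R_n(t,p,q)=(\partial+\partial U^2)^n1 .
\]
Both polynomials are symmetric in $p$ and $q$. At $p=1$ they are the polynomials $Q_n(t,q)$ and $R_n(t,q)$ of Josuat-Verg\`es, and at $t=p=q=1$ they equal $S_n$ and $2^nE_{n+1}$, respectively \cite{JV}.

\begin{thm}[Eu, Fu, Hsu, Liao]\label{thm:old}
Let $f(\sigma)=\lfloor\fwex(\sigma)/2\rfloor$ and $\omega(\sigma)=t^{\nega(\sigma)}q^{\cro_B(\sigma)}$. For $n\ge1$ and $p=1$,
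\begin{align*}
\sum_{\sigma\in B_n}(-1)^{f(\sigma)}\omega(\sigma)&=\bigl[(-1)^{\lceil n/2\rceil}+(-1)^{\lfloor n/2\rfloor}t\bigr]R_{n-1}(t,p,q),\\
\sum_{\sigma\in D_n}(-1)^{f(\sigma)}\omega(\sigma)&=(-1)^{\lceil n/2\rceil}\,t^{\chi(n\text{ even})}R_{n-1}(t,p,q),\\
\sum_{\sigma\in B_n^*}(-1/q)^{f(\sigma)}\omega(\sigma)&=(-1/q)^{\lfloor n/2\rfloor}Q_n(t,p,q),\\
\sum_{\sigma\in D_n^*}(-1/q)^{f(\sigma)}\omega(\sigma)&=\chi(n\text{ even})\,(-1/q)^{\lfloor n/2\rfloor}Q_n(t,p,q).
\end{align*}
\end{thm}

The case $t=0$ is due to Josuat-Verg\`es \cite{JV10}. For ordinary permutations, versions with nestings and the associated $\gamma$-expansions were given by Shin and Zeng \cite{SZ10,SZ12}. The paper \cite{EFHL} closes with two questions.
\begin{itemize}
\item[(Q1)] Is there a statistic on even-signed permutations whose signed counting gives $S_n^D$?
\item[(Q2)] Can the parameter $q$ in $Q_n(t,q)$ and $R_n(t,q)$ be read on snakes more naturally than through the pattern statistics of \cite{EFHL}?
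\end{itemize}

Liao's thesis \cite{Liao} adds the versions of Theorem \ref{thm:old} in which $\fwex/2$ is rounded up. As far as we recall, it also raises the ideas of including nestings and of reaching $S_n^D$ through the set $B_n\setminus B_n^*$, and we claim no priority for these ideas. That set is not contained in $D_n$. Eu and Fu \cite{EF} studied a $t$-analog of $S_n^D$ and gave several unsigned models for it. For recent work involving $\cro_B$, see \cite{LZ}.

\subsection{Main results}
To reach type D we enlarge the set of derangements slightly.

\begin{defi}
Let $\sigma\in B_n$. Call $k\in[n]$ \emph{visible} if $k$ occurs in the word
\[
\sigma_k,\ \sigma_{k-1},\ \dots,\ \sigma_1,\ -\sigma_1,\ \dots,\ -\sigma_n
\]
and no larger entry precedes it. Every fixed point is visible, and so is $n$. The least visible integer is the \emph{pivot} of $\sigma$. Let $\widetilde B_n$ be the set of $\sigma\in B_n$ with no fixed point other than possibly the pivot, and let $\widetilde D_n=\widetilde B_n\cap D_n$.
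\end{defi}

The set $\widetilde D_n$ has the size one expects of the derangements of type D. Indeed, Proposition \ref{pro:T} shows that
\begin{equation}\label{eq:size}
|\widetilde D_n|=\sum_{k=1}^n(-1)^{k-1}\frac{|D_n|}{|D_k|},
\end{equation}
while the derangements of types A and B are counted by $\sum_{k=0}^n(-1)^k|\mathfrak S_n|/|\mathfrak S_k|$ and $\sum_{k=0}^n(-1)^k|B_n|/|B_k|$.

Let $u$ be another indeterminate and put $L=(1+uU+qU^2)\partial$. Define polynomials in $u,t,p,q$ with nonnegative coefficients by
\begin{align*}
R_n[u]&=(\partial+u\,\partial U+\partial U^2)^n1,\\
Q_{n+1}[u]&=L\,Q_n[u]+UK\,Q_n[u], &Q_0[u]&=1,\\
T_{n+1}[u]&=L\,T_n[u]+K\,Q_n[u], &T_0[u]&=0.
\end{align*}
Then $R_n[0]=R_n(t,p,q)$. Since $L+UK=\partial+uU\partial+U\partial U$, we also have $Q_n[0]=Q_n(t,p,q)$. Write $T_n(t,p,q)=T_n[0]$. The first values are
\[
T_1=1,\qquad T_2=pt,\qquad T_3=1+p+(p^3+p^2q+pq)t^2 .
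\]

For $A\subseteq B_n$, let
\[
w(A)=\sum_{\sigma\in A}y^{\fwex(\sigma)}t^{\nega(\sigma)}p^{\nest_B(\sigma)}q^{\cro_B(\sigma)}.
\]

\begin{thm}\label{thm:main}
For $n\ge1$, we have
\begin{enumerate}
\item[(i)] $w(B_n)=y^n(y+t)\,R_{n-1}[y^{-1}+y]$,
\item[(ii)] $w(B_n^*)=y^n\,Q_n[y^{-1}+qy]$,
\item[(iii)] $w(\widetilde B_n\setminus B_n^*)=y^{n+1}\,T_n[y^{-1}+qy]$.
\end{enumerate}
\end{thm}

These are positive expansions in powers of $1+y^2$ or $1+qy^2$, and a signed counting extracts the term of order zero. For $p=1$, part (i) is equivalent to a recurrence of Corteel, Josuat-Verg\`es and Kim \cite{CJK}.

\begin{cor}\label{cor:pq}
All four identities of Theorem \ref{thm:old} hold for arbitrary $p$, with $\omega(\sigma)=t^{\nega(\sigma)}p^{\nest_B(\sigma)}q^{\cro_B(\sigma)}$.
\end{cor}

Theorem \ref{thm:local} goes further. It replaces $p$ and $q$ by $2n$ variables, two for each position, and writes each signed counting in terms of distinct monomials indexed by snakes.

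We turn to (Q1). In $D_n$ the sign of the first entry is determined by the other entries, so we use statistics that ignore it:
\begin{align*}
\bal(\sigma)&=\#\{i\ge2:\sigma_i\ge i\}-\#\{i\ge2:0<\sigma_i<i\},\\
\nega_D(\sigma)&=\#\{i\ge2:\sigma_i<0\}+\chi(\bal(\sigma)\text{ is odd}).
\end{align*}
Also let $\mu=\mu(\sigma)$ be the least of the cycle maxima of $|\sigma|=(|\sigma_1|,\dots,|\sigma_n|)\in\mathfrak S_n$.

\begin{thm}\label{thm:D}
Let $n\ge1$.
\begin{enumerate}
\item[(i)] We have
\[
\sum_{\sigma\in\widetilde D_n}(-1/q)^{\lfloor\bal(\sigma)/2\rfloor}\,t^{\nega_D(\sigma)}p^{\nest_B(\sigma)}q^{\cro_B(\sigma)}=T_n(t,p,q).
\]
Moreover,
\[
\sum_{\sigma\in\widetilde D_n}(-1)^{\lfloor\bal(\sigma)/2\rfloor}=S_n^D,\qquad
\sum_{\sigma\in\widetilde D_n}(-1)^{\lceil\bal(\sigma)/2\rceil}=S_n .
\]
\item[(ii)] If $n$ is even, then
\[
\sum_{\sigma\in D_n^*}(-1)^{\fwex(\sigma)/2+\chi(\sigma_\mu>0)}=(-1)^{n/2}S_n^D .
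\]
\item[(iii)] No assignment of signs $\pm1$ has sum $\pm S_n^D$ on $D_n^*$ when $n$ is odd, or on $D_n$ when $n\ge2$.
\end{enumerate}
\end{thm}

Thus, on the two sets $D_n$ and $D_n^*$ used in \cite{EFHL}, part (ii) covers every case with $n\ge2$ in which (Q1) can have a solution. A solution for all $n$ requires a different set, as in (i).

\subsection{Snakes and Coxeter length}
A \emph{snake} is a $\sigma\in B_n$ with $\sigma_1>\sigma_2<\sigma_3>\cdots$. We use three families of snakes, with boundary values as in \cite{JV}:
\[
\begin{array}{c|c|c|c}
\text{family}&\text{condition}&\sigma_0&\sigma_{n+1}\\ \hline
\Sn_n^{0}&\sigma_1>0&0&(-1)^n(n+1)\\
\Sn_n^{00}&\sigma_1>0,\ (-1)^n\sigma_n<0&0&0\\
\Sn_n^{D}&\sigma_1<0&-(n+1)&(-1)^n(n+1)
\end{array}
\]
In each family, $\cs(\sigma)$ is the number of $i\in\{0,\dots,n\}$ with $\sigma_i\sigma_{i+1}<0$. For $x\in B_n$ put
\[
\ell_D(x)=\#\{i<j:x_i>x_j\}+\#\{i<j:x_i+x_j<0\},\qquad \ell_B(x)=\ell_D(x)+\nega(x),
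\]
where $i,j\in[n]$. These are the usual formulas for the Coxeter lengths of types D and B \cite[Chapter 8]{BB}. Finally, let $\hat\sigma=(\sigma_1,-\sigma_2,\sigma_3,-\sigma_4,\dots)$. Our answer to (Q2) is the following.

\begin{thm}\label{thm:snake}
For $n\ge1$, we have
\begin{align*}
Q_n(t,q)&=\sum_{\sigma\in\Sn_n^0}t^{\cs(\sigma)}q^{\binom n2-\ell_D(\hat\sigma)},\\
R_{n-1}(t,q)&=\sum_{\sigma\in\Sn_n^{00}}t^{\cs(\sigma)}q^{\binom n2-\ell_B(\hat\sigma)},\\
T_n(t,q,1)&=\sum_{\sigma\in\Sn_n^{D}}t^{\cs(\sigma)}q^{\binom n2-\ell_D(\hat\sigma)}.
\end{align*}
\end{thm}

Other readings of $q$ are known. Josuat-Verg\`es \cite{JV} gave one on cycle-alternating permutations, and Eu and Fu \cite{EF} gave one on trees. The bijections of \cite{CLLY,CFJ} between $\Sn_n^0$ and labeled ballot paths lead to pattern statistics. Theorem \ref{thm:snake} is closest in spirit to Chebikin's alternating inversions in type A \cite{Chebikin}.

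\smallskip
Section 2 encodes signed permutations by labeled paths. Theorems \ref{thm:main} and \ref{thm:D} are proved in Sections 3 and 4. Section 5 contains the refinement by positions and the proof of Theorem \ref{thm:snake}.

\section{Signed permutations and labeled Motzkin prefixes}
The proofs in \cite{EFHL} use continued fractions, and hence paths that return to the axis. We use paths whose final height is $\nega(\sigma)$. The encoding is a variant of the Foata--Zeilberger bijection \cite{FZ}, applied to $\sigma$ as a permutation of $[\pm n]$ and stopped halfway. Paths with a free endpoint were used for signed permutations in \cite{CJK,JV}.

\subsection{Local crossings and nestings}
Fix $\sigma\in B_n$. For $k\in[n]$ put $\alpha_k=\chi(\sigma^{-1}(k)\le k)$, $\beta_k=\chi(\sigma_k\ge k)$, and
\[
I_k=\{b\in[\pm n]:b\le k\le\sigma_b\},\qquad O_k=\{b\in[\pm n]:\sigma_b\le k<b\}.
\]
We also use $O_k$ for $k=0$. The element $a=\sigma^{-1}(k)$ lies in $I_k$ if $\alpha_k=1$, and in $O_k$ if $\alpha_k=0$. Define
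\[
(c_k,e_k)=\begin{cases}
\bigl(\#\{b\in I_k:b>a\},\ \#\{b\in I_k:b<a\}\bigr)&\text{if }\alpha_k=1,\\[2pt]
\bigl(\#\{b\in O_k:b<a\},\ \#\{b\in O_k:b>a\}\bigr)&\text{if }\alpha_k=0.
\end{cases}
\]

\begin{lem}\label{lem:local}
We have $\cro_B(\sigma)=\sum_kc_k$ and $\nest_B(\sigma)=\sum_ke_k$.
\end{lem}

\begin{proof}
The sum $\sum_kc_k$ counts the pairs $(a,b)$ with $\sigma_a>0$ and either $a<b\le\sigma_a<\sigma_b$ or $a>b>\sigma_a>\sigma_b$. Put $(i,j)=(|a|,|b|)$. The pairs of the first kind with $0<a$, with $a<0<b$, and with $b<0$ correspond to (C1), to (C2), and to (C3) with $\sigma_i<0$, respectively. The pairs of the second kind correspond to (C3) with $\sigma_i>0$.

The sum $\sum_ke_k$ counts the pairs $(a,b)$ with $\sigma_a>0$ and either $b<a\le\sigma_a<\sigma_b$ or $b>a>\sigma_a>\sigma_b$. The pairs of the first kind with $0<b$ and with $b<0<a$ correspond to (N1) and (N2), via $(i,j)=(|b|,a)$. The remaining pairs correspond to (N3), via $(i,j)=(|a|,|b|)$. Here the first kind gives $\sigma_i<0$ and the second gives $\sigma_i>0$.
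\end{proof}

\subsection{Histories}
\begin{defi}
A \emph{history} of length $n$ is a sequence of \emph{steps} $(\alpha_k,\beta_k,c_k,e_k)$, read in the order $k=n,\dots,1$. Here $\alpha_k,\beta_k\in\{0,1\}$, and $c_k,e_k$ are nonnegative integers with
\begin{equation}\label{eq:hist}
c_k+e_k=h_k+\alpha_k-1,\qquad\text{where }h_k=\sum_{j>k}(\alpha_j-\beta_j).
\end{equation}
\end{defi}

Since $h_{k-1}=c_k+e_k+1-\beta_k\ge0$, the heights $0=h_n,h_{n-1},\dots,h_0$ form a prefix of a Motzkin path.

Give a step the weight $y^{\alpha_k+\beta_k}p^{e_k}q^{c_k}$, and represent the height $h$ by $t^h$. The successive choices of $\alpha_k$, of $(c_k,e_k)$ and of $\beta_k$ then act as the operators $1+yU$, $\partial$ and $y+U$. Therefore
\begin{equation}\label{eq:M}
\sum_{\text{histories}}t^{h_0}\prod_{k=1}^ny^{\alpha_k+\beta_k}p^{e_k}q^{c_k}=M^n1,\qquad M=(y+U)\,\partial\,(1+yU).
\end{equation}

\begin{pro}\label{pro:bij}
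The map $\sigma\mapsto(\alpha_k,\beta_k,c_k,e_k)_k$ is a bijection from $B_n$ to the histories of length $n$. It has the following properties.
\begin{enumerate}
\item[(i)] $\nega(\sigma)=h_0$ and $\fwex(\sigma)=\sum_k(\alpha_k+\beta_k)$.
\item[(ii)] The integer $k$ is visible if and only if $\alpha_k=1$ and $c_k=0$. It is a fixed point if and only if it is visible and $\beta_k=1$.
\item[(iii)] Changing the sign of $\sigma_1$ changes $\beta_1$ and no other entry of the history.
\end{enumerate}
\end{pro}

\begin{proof}
Since $\sigma$ permutes $[\pm n]$, we have $|O_k|=\#\{b:b\le k<\sigma_b\}$. It follows that
\[
|I_k|=|O_k|+\alpha_k=|O_{k-1}|+\beta_k .
\]
As $O_n$ is empty, $|O_k|=h_k$ for all $k$, and \eqref{eq:hist} holds. Also $h_0=|O_0|=\nega(\sigma)$ and $\sum_k\beta_k=\wex(\sigma)$, which gives (i).

Next we recover $\sigma$ from its history. For $0\le k\le n$,
\[
O_k=\{b>k:\beta_b=0\}\setminus\{\sigma^{-1}(j):j>k,\ \alpha_j=0\}.
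\]
If $\alpha_k=0$, then $\sigma^{-1}(k)$ is the $(c_k+1)$st smallest element of $O_k$. By downward induction on $k$, the history determines all these values and the set $O_0$. For $1\le k\le n$,
\[
I_k=\bigl(\{-b:b\in O_0\}\cup\{b\in[k]:\beta_b=1\}\bigr)\setminus\{\sigma^{-1}(j):1\le j<k\}.
\]
If $\alpha_k=1$, then $\sigma^{-1}(k)$ is the $(e_k+1)$st smallest element of $I_k$. Upward induction on $k$ determines the remaining values. So the map is injective.

At $y=p=q=1$ we have $M(1+t)^j=(j+1)(1+t)^{j+1}$. By \eqref{eq:M} there are $2^nn!$ histories, and the map is bijective.

The integer $k$ is visible exactly when $\sigma^{-1}(k)$ is the largest element of $I_k$. That largest element is $k$ exactly when $\beta_k=1$. This proves (ii).

For (iii), let $\theta$ be the transposition of $1$ and $-1$. For $k\ge1$, replacing $\sigma$ by $\sigma\theta$ replaces $\sigma^{-1}(k)$, $I_k$ and $O_k$ by their images under $\theta$. Neither set contains both $1$ and $-1$, so $\theta$ preserves the order on each. Hence $\alpha_k$, $c_k$ and $e_k$ are unchanged. Clearly $\beta_k$ changes only for $k=1$.
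\end{proof}

\begin{exa}
For $\sigma=(-3,4,1,-2)$, the steps for $k=4,3,2,1$ are
\[
(1,0,0,0),\quad(1,0,1,0),\quad(1,1,2,0),\quad(0,0,0,1).
\]
The heights are $0,1,2,2,2$. We read off $\fwex(\sigma)=4$, $\cro_B(\sigma)=3$ and $\nest_B(\sigma)=1$. The pivot is $4$.
\end{exa}

\section{Proof of Theorem \ref{thm:main}}
By Lemma \ref{lem:local}, Proposition \ref{pro:bij} and Eq.\,\eqref{eq:M}, we have $w(B_n)=M^n1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Regroup the factors of $M^n$ as
\[
M^n1=(y+U)\bigl[\partial(1+yU)(y+U)\bigr]^{n-1}\partial(1+yU)1 .
\]
Here $\partial(1+yU)1=y$ and $(1+yU)(y+U)=y\bigl(1+(y^{-1}+y)U+U^2\bigr)$. This gives (i).

(ii) Put $u=y^{-1}+qy$. In the relation $\partial U=qU\partial+K$, the term $K$ accounts for the label $c_k=0$. Substituting this relation into $M$ gives
\[
M=(y+U)(1+qyU)\partial+y(y+U)K=yL+yUK+y^2K .
\]
By Proposition \ref{pro:bij}(ii), the three terms on the right count the steps at which $k$ is not visible, visible but not fixed, and fixed, in that order. Hence $w(B_n^*)=y^n(L+UK)^n1=y^nQ_n[u]$.

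(iii) Consider the elements of $\widetilde B_n$ whose pivot $m$ is a fixed point. They are characterized by three conditions: no $k>m$ is fixed, $m$ is fixed, and no $k<m$ is visible. Their total weight is therefore
\[
(yL)^{m-1}\,(y^2K)\,(yL+yUK)^{n-m}1=y^{n+1}L^{m-1}K\,Q_{n-m}[u].
\]
Iterating the recurrence for $T_n[u]$ gives $T_n[u]=\sum_{m=1}^nL^{m-1}K\,Q_{n-m}[u]$, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pq}]
Let $\Lambda=\mathbb Z[t,p,q^{\pm1}]$ and $\zeta\in\{-1,-1/q\}$. The ring $\Lambda[y]/(y^2-\zeta)$ is free over $\Lambda$ with basis $1,y$, and $y$ is invertible in it. In this ring $y^{\fwex(\sigma)}$ equals $\zeta^{f(\sigma)}$ if $\sigma\in D_n$, and $\zeta^{f(\sigma)}y$ otherwise. So, for $A\subseteq B_n$, the coefficient of $1$ in $w(A)$ is the sum of $\zeta^{f(\sigma)}\omega(\sigma)$ over $A\cap D_n$. Adding the coefficient of $y$ gives the sum over $A$.

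For $\zeta=-1$ we have $y^{-1}+y=0$, so $w(B_n)=(y^{n+1}+y^nt)R_{n-1}(t,p,q)$. For $\zeta=-1/q$ we have $y^{-1}+qy=0$, so $w(B_n^*)=y^nQ_n(t,p,q)$. Comparing coefficients gives the four identities.
\end{proof}

\begin{rem}
Write $R_{n-1}[u]|_{t=1}=\sum_j\rho_ju^j$ with $\rho_j\in\mathbb N[p,q]$, where $\rho_{-1}=0$. Set $t=1$ in Theorem \ref{thm:main}(i) and replace each $y^k$ by $x^{\lfloor k/2\rfloor}$. This gives
\[
\sum_{\sigma\in B_n}x^{f(\sigma)}p^{\nest_B(\sigma)}q^{\cro_B(\sigma)}
=\sum_{j=0}^{\lfloor n/2\rfloor}(2\rho_{n-2j}+\rho_{n-2j-1})\,x^j(1+x)^{n-2j}.
\]
Thus the $q$-Eulerian polynomial of type B of \cite{CJK}, refined by nestings, is $\gamma$-positive.
\end{rem}

\section{Proof of Theorem \ref{thm:D}}
We begin with two specializations of $T_n[u]$.

\begin{pro}\label{pro:T}
For $n\ge1$, we have
\begin{enumerate}
\item[(i)] $T_n(t,p,1)=(1+t^2)R_{n-1}(t,p,1)-t\,Q_n(t,p,1)$, and $T_n(1,1,1)=S_n^D$;
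\item[(ii)] $|\widetilde D_n|=|B_n|-|B_n^*|$, and Eq.\,\eqref{eq:size} holds.
\end{enumerate}
\end{pro}

\begin{proof}
(i) Take $q=1$ and $u=0$. Then $L=(1+U^2)\partial$ and $\partial U-U\partial=K$, so $U(L+UK)=LU-K$. Hence $X_n=L^nt-UQ_n$ satisfies $X_0=0$ and $X_{n+1}=LX_n+KQ_n$. It follows that $X_n=T_n$. Moreover,
\[
L^nt=(1+U^2)\bigl[\partial(1+U^2)\bigr]^{n-1}1=(1+t^2)R_{n-1}.
\]
At $t=p=1$ we obtain $2^nE_n-S_n$, which is $S_n^D$ by \eqref{eq:SD}.

(ii) Take $y=p=q=1$ and $u=2$. Then $K=1$ and $L=(1+U)^2\partial$, so
\[
(2+U)(L+U)=L(2+U)-1 .
\]
Hence $Y_n=n!\,(1+t)^{n+1}-(2+t)Q_n[2]$ satisfies $Y_{n+1}=LY_n+Q_n[2]$. Since $Y_0=-1$ is annihilated by $L$, we get $Y_n=T_n[2]$ for $n\ge1$. At $t=1$, Theorem \ref{thm:main} now gives
\[
|\widetilde B_n|=|B_n^*|+\bigl(2|B_n|-3|B_n^*|\bigr)=2\bigl(|B_n|-|B_n^*|\bigr).
\]

By Proposition \ref{pro:bij}, changing the sign of $\sigma_1$ preserves the pivot. It also preserves the fixed points other than $1$, and a fixed point at $1$ is always the pivot. So this sign change maps $\widetilde B_n$ to itself, and $|\widetilde D_n|=|\widetilde B_n|/2$. Finally, \eqref{eq:size} follows by inclusion--exclusion on fixed points, because $\binom nk|B_{n-k}|=|D_n|/|D_k|$ for $k\ge1$.
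\end{proof}

At $p=q=1$, the polynomial in (i) is the $t$-analog of $S_n^D$ studied in \cite{EF}.

\begin{proof}[Proof of (i) of Theorem \ref{thm:D}]
For $\sigma\in\widetilde D_n$, consider the two elements $(\pm\sigma_1,\sigma_2,\dots,\sigma_n)$ of $\widetilde B_n$. Let $\sigma^\circ$ be the one with $\nega\equiv n-1\pmod2$, and let $\sigma^\bullet$ be the other. As $\sigma$ varies, these pairs partition $\widetilde B_n$. By Lemma \ref{lem:local} and Proposition \ref{pro:bij}(iii), both elements have the same numbers of crossings and nestings as $\sigma$.

Let $\nu=\#\{i\ge2:\sigma_i<0\}$. Then $\bal(\sigma)\equiv n-1-\nu\pmod 2$, so $\sigma_1^\circ<0$ exactly when $\bal(\sigma)$ is odd. Hence $\nega(\sigma^\circ)=\nega_D(\sigma)$.

The positions $i\ge2$ contribute $n-1+\bal(\sigma)$ to $\fwex$. The first position contributes $2$ if its entry is positive and $1$ otherwise. Therefore
\begin{equation}\label{eq:circ}
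\fwex(\sigma^\circ)=n+1+2\lfloor\bal(\sigma)/2\rfloor,\qquad
\fwex(\sigma^\bullet)=n+2\lceil\bal(\sigma)/2\rceil .
\end{equation}

Modulo $y^2=-1/q$, Theorem \ref{thm:main} gives
\[
w(\widetilde B_n)=y^nQ_n(t,p,q)+y^{n+1}T_n(t,p,q).
\]
The elements $y^n$ and $y^{n+1}$ form a basis of $\Lambda[y]/(y^2+1/q)$. By \eqref{eq:circ}, the coefficient of $y^{n+1}$ comes from the elements $\sigma^\circ$, and that of $y^n$ from the elements $\sigma^\bullet$. The former gives the identity for $T_n(t,p,q)$. At $t=p=q=1$ the two coefficients are $S_n^D$ and $S_n$.
\end{proof}

\begin{exa}
The set $\widetilde D_2$ consists of $(-1,-2)$, $(2,1)$ and $(-2,-1)$. The values of $\bal$ are $0,-1,0$, and the terms of the sum are $pt$, $-qt$ and $qt$. Their total is $T_2=pt$.
\end{exa}

\begin{proof}[Proof of (ii) of Theorem \ref{thm:D}]
Let $\ii=\sqrt{-1}$, and for the moment let $n\ge1$ be arbitrary. For $\pi\in\mathfrak S_n$, the sum of $\ii^{\fwex(\sigma)-n}$ over all $\sigma\in B_n^*$ with $|\sigma|=\pi$ factors over the positions. It equals
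\[
v(\pi)=(1+\ii)^{\#\{j:\pi_j>j\}}\,(1-\ii)^{\#\{j:\pi_j<j\}}.
\]
Let $F_n$ and $G_n$ be the sums of $v(\pi)$ over the permutations with $\pi_\mu=\mu$ and with $\pi_\mu<\mu$, respectively. Both are real, since $\pi\mapsto\pi^{-1}$ preserves each class and conjugates $v(\pi)$. By Theorem \ref{thm:main}(ii), $F_n+G_n=S_n$.

Now insert the sign $(-1)^{\chi(\sigma_\mu>0)}$. If $\pi_\mu=\mu$, then $\sigma_\mu<0$ and nothing changes. If $\pi_\mu<\mu$, then the factor $1-\ii$ at position $\mu$ becomes $1+\ii=\ii(1-\ii)$. Thus
\[
\sum_{\sigma\in B_n^*}\ii^{\fwex(\sigma)-n}(-1)^{\chi(\sigma_\mu>0)}=F_n+\ii\,G_n .
\]
For even $n$, the real terms on the left are those with $\sigma\in D_n^*$. So it suffices to show that $F_n=S_n^D$.

Let $C_k$ be the sum of $v$ over the $k$-cycles in $\mathfrak S_k$, and put $F_0=0$. The weight $v$ is multiplicative over cycles. Removing the cycle that contains $n+1$ gives, for $n\ge0$,
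\[
S_{n+1}=\sum_{k=0}^n\binom nkC_{k+1}S_{n-k},\qquad
F_{n+1}=\chi(n=0)+\sum_{k=0}^n\binom nkC_{k+1}F_{n-k}.
\]
For the exponential generating functions this means $S'=C'S$ and $F'=1+C'F$. Hence $(F/S)'=1/S=\cos z-\sin z$, and
\[
F(z)=\frac{\sin z+\cos z-1}{\cos z-\sin z}=\tan2z+\sec2z-S(z).
\]
By \eqref{eq:SD}, $F_n=S_n^D$.
\end{proof}

\begin{proof}[Proof of (iii) of Theorem \ref{thm:D}]
The equation $(\cos z-\sin z)S(z)=1$ shows that $\sum_k\binom nkS_k$ is even for $n\ge1$. By induction every $S_n$ is odd, and so $S_n^D$ is odd by \eqref{eq:SD}. A sum of signs over a set has the parity of its size. Now $|D_n|$ is even for $n\ge2$. For odd $n$, the last identity of Theorem \ref{thm:old} at $t=q=1$ shows that $|D_n^*|$ is even.
\end{proof}

\section{Refined enumerators for the snakes}
\subsection{A code for snakes}
The map $\sigma\mapsto\hat\sigma$ identifies the snakes in $B_n$ with
\[
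\X_n=\{x\in B_n:x_i+x_{i+1}>0\text{ for }1\le i<n\}.
\]
The families $\Sn_n^0$, $\Sn_n^{00}$ and $\Sn_n^D$ correspond to the conditions $x_1>0$; $x_1,x_n>0$; and $x_1<0$. For $x\in\X_n$ and $k=|x_i|$, put
\[
\epsilon_k=\sgn x_i,\qquad
l_k=\sum_{j<i,\ |x_j|>k}\sgn x_j,\qquad
r_k=\sum_{j>i,\ |x_j|>k}\sgn x_j,
\]
where $i,j\in[n]$. Let $s(x)=\sum_k\epsilon_k$, $l(x)=\sum_kl_k$ and $r(x)=\sum_kr_k$.

The next lemma records the choices made when the letters are inserted in decreasing order of absolute value. This is the recursion of \cite[Theorem 3.4]{JV}, transported to $\X_n$.

\begin{lem}\label{lem:code}
The map $x\mapsto(\epsilon_k,l_k,r_k)_{k\in[n]}$ is a bijection from $\X_n$ to the integer sequences with
\[
\epsilon_k=\pm1,\qquad l_k,r_k\ge0,\qquad l_k+r_k=\sum_{j>k}\epsilon_j .
\]
If $(\epsilon_k,l_k)=(-1,0)$ for some $k$, then $x_1=-m$, where $m$ is the largest such $k$. Otherwise $x_1$ is the least $k$ with $l_k=0$. The same statements hold for $x_n$, with $r_k$ in place of $l_k$.
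\end{lem}

\begin{proof}
Frame each word by a letter $+\infty$ at both ends. Call the word \emph{admissible} if all sums of adjacent letters are positive. A \emph{slot} is a gap between two adjacent positive letters.

In an admissible word, both neighbors of the letter of least absolute value are positive. Deleting that letter therefore leaves an admissible word with a marked slot. Conversely, a letter of smaller absolute value and of either sign may be inserted into any slot. So each $x\in\X_n$ arises exactly once by inserting $\epsilon_nn,\dots,\epsilon_11$ into slots, in this order.

No two negative letters of an admissible word are adjacent. Hence the number of slots to the left of a given slot is the sum of the signs of the finite letters to its left, and likewise on the right. The total number of slots is one more than the sum of the signs of all finite letters. Thus $\epsilon_kk$ is inserted into one of $1+\sum_{j>k}\epsilon_j$ slots, with $l_k$ slots on its left and $r_k$ on its right. This proves the bijection.

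Until a negative letter is inserted with $l_k=0$, the leftmost slot is the gap next to the left frame. After such an insertion that gap is no longer a slot, and the negative letter remains first. This gives the description of $x_1$. The argument for $x_n$ is symmetric.
\end{proof}

With the boundary values $\sigma_0=-(n+1)$ and $\sigma_{n+1}=(-1)^n(n+1)$, the sign changes of a snake $\sigma$ are the slots of $\hat\sigma$. In $\Sn_n^0$ and $\Sn_n^{00}$, each boundary value $0$ removes one of them. So
\begin{equation}\label{eq:cs}
\cs(\sigma)=s(\hat\sigma)+1,\quad s(\hat\sigma),\quad s(\hat\sigma)-1
\qquad\text{on }\Sn_n^D,\ \Sn_n^0,\ \Sn_n^{00},\text{ respectively}.
\end{equation}

A pair $i<j$ contributes $1$ to $\ell_D(x)$ if $|x_i|>|x_j|$, and $1-\sgn x_j$ if $|x_i|<|x_j|$. Consequently
\begin{equation}\label{eq:len}
r(x)=\binom n2-\ell_D(x).
\end{equation}

\subsection{Signed countings position by position}
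For $A\subseteq B_n$ and $x\in\X_n$, define
\[
W(A)=\sum_{\sigma\in A}t^{\nega(\sigma)}\prod_{k=1}^ny_k^{\alpha_k+\beta_k-1}p_k^{e_k}q_k^{c_k},\qquad
V(x)=\prod_{k=1}^np_k^{r_k}q_k^{l_k}.
\]
When $(y_k,p_k,q_k)=(y,p,q)$ for all $k$, we have $W(A)=y^{-n}w(A)$. Let $\widetilde B_{n,m}$ be the set of elements of $\widetilde B_n$ that have $m$ as a fixed point.

\begin{thm}\label{thm:local}
Let $n\ge1$. The sums below run over $x\in\X_n$.
\begin{enumerate}
\item[(i)] If $y_1=\dots=y_n=y$ and $y^2=-1$, then
\[
W(B_n)=(y+t)\sum_{\epsilon_1=-1}t^{s(x)+1}V(x).
\]
\item[(ii)] If $y_k^2=-1/q_k$ for all $k$, then
\[
W(B_n^*)=\sum_{x_1>0}t^{s(x)}V(x)\prod_{\epsilon_k=-1}q_k^{-1}.
\]
\item[(iii)] If $y_k^2=-1/q_k$ for all $k$, then for each $m\in[n]$,
\[
W(\widetilde B_{n,m})=y_m\sum_{x_1=-m}t^{s(x)+1}V(x)\prod_{k>m,\ \epsilon_k=-1}q_k^{-1}\prod_{k<m,\ \epsilon_k=1}q_k .
\]
\end{enumerate}
In each sum, different $x$ give different monomials in the variables $p_k,q_k$.
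\end{thm}

\begin{proof}
(i) Fix all $c_k$ and $e_k$, and put $g_k=c_k+e_k+1$. Condition \eqref{eq:hist} is equivalent to
\[
\alpha_n=g_n=1,\qquad \alpha_{k-1}-\beta_k=g_{k-1}-g_k\quad(2\le k\le n).
\]
The entry $\beta_1$ is free, and $h_0=g_1-\beta_1$. So histories with these labels exist exactly when $g_n=1$ and $|g_{k-1}-g_k|\le1$ for all $k$.

In that case the pairs $(\alpha_{k-1},\beta_k)$ are chosen independently. The sum of $y^{\alpha_{k-1}+\beta_k-1}$ over the choices is $y+y^{-1}$ if $g_{k-1}=g_k$, and $1$ otherwise. Hence the coefficient of $\prod_kp_k^{e_k}q_k^{c_k}$ in $W(B_n)$ is
\[
(y+t)\,t^{g_1-1}\,(y+y^{-1})^{\#\{k\ge2\,:\,g_{k-1}=g_k\}}.
\]
At $y^2=-1$ it vanishes unless $\epsilon_k:=g_{k-1}-g_k$ is $\pm1$ for every $k\ge2$. Put $\epsilon_1=-1$, $l_k=c_k$ and $r_k=e_k$. By Lemma \ref{lem:code}, the surviving labels correspond bijectively to the $x\in\X_n$ with $\epsilon_1=-1$. Moreover $g_1-1=s(x)+1$.

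(ii) We cancel level steps, as in \cite{EFHL}. Take the largest $k$ that is not a fixed point and has $\alpha_k=\beta_k$, if there is one. At this step, exchange
\[
(0,0,c,e)\ \longleftrightarrow\ (1,1,c+1,e).
\]
By \eqref{eq:hist} and Proposition \ref{pro:bij}(ii), this defines an involution on histories. It preserves the heights, the visible integers and the fixed points. Whenever it changes a history, it multiplies the weight by $(y_k^2q_k)^{\pm1}=-1$.

Thus only the histories with $\alpha_k\ne\beta_k$ at every non-fixed $k$ survive. For these $k$ put $\epsilon_k=\alpha_k-\beta_k$. Then \eqref{eq:hist} reads
\begin{equation}\label{eq:surv}
c_k+e_k=h_k-\chi(\epsilon_k=-1).
\end{equation}
On $B_n^*$ we have $h_k=\sum_{j>k}\epsilon_j$. Setting $l_k=c_k+\chi(\epsilon_k=-1)$ and $r_k=e_k$ gives each code with no $(\epsilon_k,l_k)=(-1,0)$ exactly once. These are the codes with $x_1>0$. Since $h_0=s(x)$, part (ii) follows.

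(iii) Apply the same involution to $\widetilde B_{n,m}$. For $k>m$, define the code as in (ii). Step $m$ is $(1,1,0,h_m)$, and we set $(\epsilon_m,l_m,r_m)=(-1,0,h_m)$.

For $k<m$ we then have $h_k=1+\sum_{j>k}\epsilon_j$. The condition that $k$ is not visible says that $c_k\ge1$ whenever $\epsilon_k=1$. Set $l_k=c_k-\chi(\epsilon_k=1)$ and $r_k=e_k$. By \eqref{eq:surv}, these range over all nonnegative integers with $l_k+r_k=\sum_{j>k}\epsilon_j$. By Lemma \ref{lem:code}, we obtain each code with $x_1=-m$ exactly once. Since $h_0=s(x)+1$, part (iii) follows.

In (i) the monomials are distinct by construction. In (ii) and (iii), the exponents of $p_k$ and $q_k$ are $e_k$ and $c_k$. By \eqref{eq:surv} they determine $\epsilon_n,\dots,\epsilon_1$ successively, and hence they determine $x$.
\end{proof}

One consequence is that the pivot recovers both of Arnol'd's triangles \cite{Arnold}, which count snakes by their first entry.

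\begin{cor}
Restrict the sums of $(-1)^{\lfloor\bal(\sigma)/2\rfloor}$ and $(-1)^{\lceil\bal(\sigma)/2\rceil}$ to the $\sigma\in\widetilde D_n$ with pivot $m$. They then equal the numbers of snakes in $B_n$ with first entry $-m$ and $m$, respectively.
\end{cor}

\begin{proof}
The involution above preserves the pivot, and it changes $\fwex$ by $\pm2$ on the histories that it moves. By \eqref{eq:circ}, it reverses the first sign on the elements $\sigma^\circ$ and the second sign on the elements $\sigma^\bullet$.

Consider the survivors in $\widetilde B_n$ with pivot $m$. Those in $\widetilde B_{n,m}$ have $\fwex=n+1$ and correspond to the $x$ with $x_1=-m$. Those in $B_n^*$ have $\fwex=n$. For the latter, $k$ is visible exactly when $l_k=0$, so they correspond to the $x$ with $x_1=m$. By \eqref{eq:circ}, the survivors of the first kind contribute $1$ each to the first sum, and those of the second kind contribute $1$ each to the second.
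\end{proof}

\subsection{Proof of Theorem \ref{thm:snake}}
Comparing Theorems \ref{thm:main} and \ref{thm:local} gives
\[
Q_n(t,p,q)=\sum_{x_1>0}t^{s(x)}p^{r(x)}q^{l(x)-\nega(x)},\qquad
T_n(t,p,1)=\sum_{x_1<0}t^{s(x)+1}p^{r(x)}.
\]

By Lemma \ref{lem:code}, the condition $x_1,x_n>0$ means that $l_k,r_k\ge1$ whenever $\epsilon_k=-1$. In particular $\epsilon_n=1$. Give the letter $k$ the weight $p^{r_k}q^{l_k}$, divided by $pq$ if $\epsilon_k=-1$. Suppose $k<n$ and $\sum_{j>k}\epsilon_j=h+1$. Then the choices with $\epsilon_k=1$ have total weight $[h+2]_{p,q}$, and those with $\epsilon_k=-1$ have total weight $[h]_{p,q}$. Since
\[
(\partial+\partial U^2)\,t^h=[h]_{p,q}\,t^{h-1}+[h+2]_{p,q}\,t^{h+1},
\]
we obtain
\[
R_{n-1}(t,p,q)=\sum_{x_1,x_n>0}t^{s(x)-1}p^{r(x)-\nega(x)}q^{l(x)-\nega(x)}.
\]

Set $q=1$ in these formulas and rename $p$ as $q$. By the symmetry of $Q_n$ and $R_n$ in $p$ and $q$, Eqs.\,\eqref{eq:cs} and \eqref{eq:len} give the three identities. \qed

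\section{Concluding remarks}
Our results concern the classical types only. We do not know an excedance statistic that produces the Springer number of every finite Coxeter group. Theorem \ref{thm:snake} suggests looking for uniform $q$-analogs among length enumerators of translated descent classes. Springer numbers of general type also appear in recent work of Josuat-Verg\`es on diagonal coinvariants \cite{JV26}, and it would be interesting to compare the two approaches.

The proof of Theorem \ref{thm:D}(ii) uses the cycle structure and does not keep track of crossings. We leave open whether that identity has a $q$-analog with $\cro_B$.

\end{document}
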